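\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\h{\mathfrak{h}}
\def\gk{\mathfrak{k}}
\def\gt{\mathfrak{t}}
\def\gp{\mathfrak{p}}
\def\gsl{\mathfrak{sl}}
\def\G{\mathbf{G}}
\def\Aut{\operatorname{Aut}}
\def\Nm{\operatorname{Nm}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\title{\bf Constant-Sum Games and 2-Groups without Derangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper concerns the symmetry of constant-sum simple games, a subject begun by Isbell \cite{I57,I60}. A group of permutations of the players preserves such a game exactly when it contains no derangement of 2-power order. This led Cameron to ask whether a $p$-group with a bounded number of orbits, all of them large, must contain a derangement. Crestani and Spiga \cite{CS} and Spiga \cite{Sp} gave a negative answer for odd $p$. The prime that matters for games, however, is $p=2$.

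We construct 2-groups without derangements that have eight orbits of arbitrarily prescribed 2-power sizes, and we prove that eight is the least possible number among groups of bounded rank. For odd $p$ we show that the least number is $p+2$, with no restriction on the rank. We also prove that any eight classes of players, whatever their sizes, are the orbits of a group of symmetries of a constant-sum game.
\end{abstract}

\section{Introduction}

In a constant-sum simple game, as introduced by von Neumann and Morgenstern \cite{vNM}, exactly one of any two complementary coalitions is winning. When the number of players is odd, majority rule is such a game, and it treats all players alike. When the number is even, ties have to be broken, and some symmetry is lost. Isbell \cite{I57,I60} asked how much of it can be kept. He observed that the only obstruction is a derangement, that is, a permutation without fixed points, whose order is a power of two. He conjectured that, for fixed odd $b$ and large $a$, every transitive group of degree $2^ab$ contains such a derangement. The conjecture is still open; see \cite{CFK} and the survey \cite{Ha}.

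A Sylow 2-subgroup of a transitive group of degree $2^ab$ has at most $b$ orbits, each of size at least $2^a$. This suggests the following question, which is Problem~1 on Cameron's list \cite{Ca} and is attributed there, for $p=2$ and in implicit form, to Isbell.
\begin{quote}
Given $m$ and a prime $p$, does every finite $p$-group with $m$ sufficiently large orbits contain a derangement?
\end{quote}
Cameron conjectured that it does. We denote by $f(p)$ the least $m$ for which the answer is negative, so that the conjecture reads $f(p)=\infty$. We denote by $g(p)$ the least $m$ for which the answer is negative already for groups of some bounded rank. Clearly $f(p)\le g(p)$.

The earlier results can be stated in terms of $f$. A $p$-group is not a union of $p$ proper subgroups, and the conjecture was refuted by Crestani and Spiga \cite{CS} for $p\ge5$ and by Spiga \cite{Sp} for $p=3$. Thus
\begin{equation}
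\label{old}
p+1\le f(p)\quad\text{for all } p,\qquad f(p)<\infty\quad\text{for odd } p.
\end{equation}
The survey \cite{Ha} of November 2026 records the conjecture as refuted for $p\ge3$. There is, though, a closely related theorem of Barnea, Camina, Ershov and Lewis \cite[Theorem 1.3]{BCEL}. They show that certain pro-$p$ groups, obtained from the quaternion division algebra over $\Q_p$, are covered by the conjugates of finitely many procyclic subgroups. Their theorem includes $p=2$, and the finiteness of $f(2)$ can be deduced from it by passing to finite quotients. We have not seen this consequence recorded.

Our main result determines how many orbits are needed at the prime two for groups of bounded rank:
\begin{equation}
\label{new2}
4\le f(2)\le g(2)=8.
\end{equation}
The groups with eight orbits come from a division algebra of degree three; we shall see that quaternion algebras require at least twelve. For the remaining primes we show that
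\begin{equation}
\label{newodd}
f(p)=g(p)=p+2\qquad (p\text{ odd}).
\end{equation}
The idea of obtaining counterexamples as quotients of a single pro-$p$ group is due to Crestani and Spiga, and we claim no novelty for the upper bound in (\ref{newodd}). The lower bound there is elementary and may be known.

Most of the work goes into the inequality $g(2)\ge8$. We prove that if a compact $p$-adic analytic group is covered by the conjugates of finitely many closed subgroups of infinite index, then its Lie algebra has a quotient $\gsl_1(D)$ for some division algebra $D$. The subgroups are arbitrary here, whereas in \cite{BCEL} they are procyclic. We then bound the number of subgroups from below for every 2-adic division algebra.

Finally we return to games. Any eight classes of players are the orbits of a group of symmetries of some constant-sum game, while for three classes this is false. We do not determine whether $f(2)=8$, and our results do not decide Isbell's conjecture.

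\section{Definitions and examples}

Let $\Omega$ be a finite set of players. Its subsets are called coalitions, and we write $X^c=\Omega\setminus X$.

\begin{definition}
A {\em simple game} on $\Omega$ is a family $W$ of coalitions, called {\em winning}, which is closed under taking supersets. It is {\em constant-sum} if exactly one of $X$ and $X^c$ is winning for every $X$. A {\em symmetry} of the game is a permutation of $\Omega$ that preserves $W$.
\end{definition}

\begin{definition}
A {\em majority game with tie-breaking} is a constant-sum game in which every coalition with more than $|\Omega|/2$ players is winning.
\end{definition}

In the terminology of \cite{TZ}, such a game is roughly weighted, with all weights equal to 1 and quota $|\Omega|/2$.

\begin{example}
\label{six}
Split six players into the pairs $A_0=\{1,2\}$, $A_1=\{3,4\}$, $A_2=\{5,6\}$. Let $G$ consist of the permutations that swap the players in an even number of pairs and fix the other players. Then $G$ has three orbits and no derangement. Let all coalitions with at least four players win. A triple containing $A_i$ wins if its third player is in $A_{i+1}$, indices taken modulo 3. A triple meeting all three pairs wins if it contains an even number of the players $2,4,6$. This is a majority game with tie-breaking, and $G$ preserves it.
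\end{example}

The {\em rank} of a finite group is the least $r$ such that each of its subgroups can be generated by $r$ elements. For pro-$p$ groups one considers closed subgroups. A pro-$p$ group has finite rank if and only if it is $p$-adic analytic \cite[Chapter 8]{DDMS}.

\begin{definition}
We let $f(p)$ be the least $m$ such that for every $a$ there is a finite permutation $p$-group without derangements which has at most $m$ orbits, all of size at least $p^a$. We let $g(p)$ be the least $m$ for which these groups can be chosen with rank bounded independently of $a$.
\end{definition}

\section{Games and coverings}

We begin by translating the question about games into group theory. The following observation is Isbell's \cite{I57,I60}; see also \cite{CFK}.

\begin{proposition}
\label{isbell}
For a permutation group $G$ on $\Omega$ the following are equivalent:
\begin{enumerate}
\item[(a)] $G$ preserves a constant-sum game;
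\item[(b)] $G$ has no derangement of 2-power order;
\item[(c)] $G$ preserves a majority game with tie-breaking.
\end{enumerate}
\end{proposition}

\begin{proof}
All cycles of a derangement of 2-power order have even length. Taking every second player in each cycle gives a coalition that is mapped to its complement. Hence (a) implies (b).

Assume (b). If $x\in G$ mapped a coalition to its complement, then all cycles of $x$ would have even length, and a suitable odd power of $x$ would be a derangement of 2-power order. So complementation pairs off the $G$-orbits on the coalitions of size $|\Omega|/2$, and no orbit is paired with itself. Declaring one orbit of each pair winning gives (c). Obviously (c) implies (a).
\end{proof}

We say that subgroups $H_1,\ldots,H_m$ form a {\em normal covering} of a group $G$ if every element of $G$ lies in a conjugate of one of them. This happens exactly when $G$ has no derangement on the disjoint union of the coset spaces $G/H_i$.

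\begin{proposition}
\label{shrink}
Let $H_1,\ldots,H_m$ be a normal covering of a finite $p$-group $G$, and let $a_i\ge0$ be integers with $|G:H_i|\ge p^{a_i}$. Then $G$ has an action without derangements whose orbits have sizes $p^{a_1},\ldots,p^{a_m}$.
\end{proposition}

\begin{proof}
Since $G$ is a $p$-group, $H_i$ lies in a subgroup of index exactly $p^{a_i}$. The enlarged subgroups still form a normal covering.
\end{proof}

\section{An upper bound for $f$ and $g$}

We shall use the following standard facts; see \cite[Sections 7, 12--14 and 31]{Re}. Let $K$ be a finite extension of $\Q_p$ with residue field $\F_q$ and uniformiser $\varpi$. For every $n$ there is a central division algebra $D$ over $K$ of degree $n$, that is, of dimension $n^2$. Any such $D$ has these properties.
\begin{itemize}
\item[(D1)] The valuation of $K$ extends uniquely to $D$. The valuation ring has a maximal ideal $\gp$ and residue field $\F_{q^n}$, and it contains a cyclic group $\mu$ that maps isomorphically onto $\F_{q^n}^\times$. The field $K(\mu)$ is unramified of degree $n$.
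\item[(D2)] The ideal $\gp$ has a generator $\Pi$ such that $\Pi^n=\varpi$ and conjugation by $\Pi$ induces a generator $\tau$ of $\operatorname{Gal}(K(\mu)/K)$. Every element of $D^\times$ has the form $u\omega\Pi^k$ with $u\in1+\gp$, $\omega\in\mu$ and $k\in\Z$.
\item[(D3)] Every extension of $K$ of degree $n$ embeds in $D$, and $K$-isomorphic subfields of $D$ are conjugate under $D^\times$.
\item[(D4)] If $E$ is a subfield of $D$ of degree $d$ over $K$, then $d$ divides $n$, and the centraliser $C_D(E)$ is a central division algebra of degree $n/d$ over $E$.
\end{itemize}
Writing $\Nm$ for the norm from $K(\mu)$ to $K$, we have for $\omega,\eta\in\mu$
\begin{equation}
\label{norm}
(\omega\Pi)^n=\Nm(\omega)\varpi,\qquad \eta(\omega\Pi)\eta^{-1}=\eta\,\tau(\eta)^{-1}\omega\Pi .
\end{equation}

\begin{theorem}
\label{upper}
Let $m=8$ if $p=2$, and $m=p+2$ if $p$ is odd. For all non-negative integers $a_1,\ldots,a_m$ there is a finite permutation $p$-group without derangements whose orbits have sizes $p^{a_1},\ldots,p^{a_m}$. Its rank is bounded in terms of $p$ alone.
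\end{theorem}

\begin{proof}
Let $n=3$ if $p=2$, and $n=2$ otherwise. Thus $n$ is a prime different from $p$, and
\[
m=1+\frac{p^n-1}{p-1}.
\]
Take $K=\Q_p$ and $\varpi=p$, let $D$ have degree $n$, and put $P=1+\gp$. This is a $p$-adic analytic pro-$p$ group, so it has finite rank.

Let $\mathcal E$ consist of the field $K(\mu)$ and the fields $K(\omega\Pi)$ with $\omega\in\mu$. The field $K(\omega\Pi)$ depends only on the coset of $\omega$ modulo $\mu\cap K$, a group of order $p-1$. Hence we can list the members of $\mathcal E$ as $E_1,\ldots,E_m$. By (\ref{norm}) and (D2), conjugation by elements of $\mu$ and by $\Pi$ permutes them.

Every extension of $K$ of degree $n$ is isomorphic to some $E_i$. Indeed, it is either unramified, or totally and tamely ramified. In the second case it is generated by an $n$th root of $cp$ for some unit $c$. Every element of $1+p\Z_p$ is an $n$th power, so we may take $c\in\mu\cap K$. Then $c=\Nm(\omega)$ for some $\omega\in\mu$, and (\ref{norm}) applies.

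Let $x\in P$. The field $K(x)$ has degree 1 or $n$, so by (D3) we have $x\in dE_id^{-1}$ for some $i$ and some $d\in D^\times$. Writing $d=u\omega\Pi^k$ as in (D2), we get $x\in uE_ju^{-1}$ for some $j$, with $u\in P$. Therefore the subgroups $H_j=P\cap E_j$ form a normal covering of $P$.

The quotient $G_k=P/(1+\gp^k)$ has order $p^{n(k-1)}$. The image of $H_j$ in it has order $p^{k-1}$ if $E_j$ is ramified, and order $p^{n\lfloor(k-1)/n\rfloor}$ if $E_j$ is unramified. In both cases its index is at least $p^{(n-1)(k-1)}$. We choose $k$ large and apply Proposition~\ref{shrink} to $G_k$.
\end{proof}

\begin{example}
For $p=2$ let $\zeta$ be a primitive seventh root of unity. The valuation ring of $D$ is generated over $\Z_2[\zeta]$ by $\Pi$, subject to $\Pi\zeta=\zeta^2\Pi$ and $\Pi^3=2$. Each of the seven elements $\theta_j=\zeta^j\Pi$ is a cube root of 2. The eight subgroups of the covering are
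\[
1+2\Z_2[\zeta]\qquad\text{and}\qquad 1+\theta_j\Z_2[\theta_j],\quad j=0,\ldots,6.
\]
\end{example}

\begin{corollary}
\label{uppercor}
We have $f(2)\le g(2)\le8$, and $f(p)\le g(p)\le p+2$ for odd $p$.
\end{corollary}

\section{A lower bound for $f(p)$}

Example~\ref{six} has $p+1$ orbits of size $p$, with $p=2$. The next theorem shows that such orbits cannot all be made larger.

\begin{theorem}
\label{lower}
A finite permutation $p$-group with at most $p+1$ orbits, all of size at least $p^2$, contains a derangement.
\end{theorem}

\begin{proof}
Suppose that $G$ is a counterexample. By Proposition~\ref{shrink} it has a normal covering by $m\le p+1$ subgroups $H_i$ of index $p^2$. Choose a maximal subgroup $M_i$ containing $H_i$. The $M_i$ are normal, so their union is $G$. Now
\[
|M_i\setminus M_1|\le \Bigl(\frac1p-\frac1{p^2}\Bigr)|G|=\frac1p\,|G\setminus M_1| .
\]
Hence $m=p+1$, and the sets $M_i\setminus M_1$ with $i\ge2$ are non-empty and pairwise disjoint. Thus the $M_i$ are distinct, and for $j\ge3$ we have $M_2\cap M_j\subseteq M_1\cap M_2$. Both these intersections have index $p^2$, so every $M_i$ contains $N=M_1\cap M_2$. It follows that $G/N\cong C_p\times C_p$ and that the $M_i/N$ are its subgroups of order $p$. Choose $x,y$ generating $G$ modulo $N$. We claim that the commutator $[x,y]\in N$ lies in no conjugate of any $H_i$.

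Fix $i$ and write $H=H_i$, $M=M_i$. An element of $M\setminus N$ lies in no other $M_j$, so it lies in a conjugate of $H$. As $H$ is normal in $M$, it has at most $p$ conjugates. Each of them contains at most $(1-1/p)|H|$ elements outside $N$, while $|M\setminus N|=p(1-1/p)|H|$. So there are exactly $p$ conjugates, none of them equals $N$, and any two of them intersect inside $N$.

For distinct conjugates $H'$ and $H''$, the subgroups $H'\cap H''\subseteq H'\cap N$ both have index $p^2$ in $M$, so they are equal. Hence all conjugates of $H$ meet $N$ in the same subgroup $R$, which is normal in $G$. The normal subgroup $N/R$ has order $p$ and is therefore central in $G/R$. The group $G/R$ is not abelian, because $H/R$ is not normal in it. Since it is generated by its centre and the images of $x$ and $y$, we get $[x,y]\notin R$. This proves the claim, which contradicts the covering property.
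\end{proof}

Together with Corollary~\ref{uppercor} this gives

\begin{corollary}
We have $f(p)=g(p)=p+2$ for every odd prime $p$, and $f(2)\ge4$.
\end{corollary}

\section{Coverings of analytic groups}

To bound $g(2)$ from below we pass to Lie algebras. All of them are finite-dimensional over $\Q_p$. Subalgebras and automorphisms are also taken over $\Q_p$, and a bar denotes extension of scalars to an algebraic closure.

\begin{definition}
Let $\Gamma$ be a compact group of automorphisms of a Lie algebra $L$. An {\em $m$-cover} of $(L,\Gamma)$ is a collection of at most $m$ proper subalgebras $\h_i$ such that every element of $L$ lies in $\gamma\h_i$ for some $i$ and some $\gamma\in\Gamma$.
\end{definition}

\begin{proposition}
\label{limit}
If $g(p)\le m$, then some $p$-adic analytic pro-$p$ group has a normal covering by $m$ closed subgroups of infinite index.
\end{proposition}

\begin{proof}
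Let $G_s$, $s=1,2,\ldots$, be $p$-groups of rank at most $r$ without derangements, where $G_s$ has at most $m$ orbits, all of size at least $p^s$. Write $G_s=\Phi/R_s$, where $\Phi$ is the free pro-$p$ group on $r$ generators. Let $J_{1,s},\ldots,J_{m,s}$ be the preimages of point stabilisers, at least one from each orbit.

Let $U_a$ be the intersection of the open subgroups of $\Phi$ of index at most $p^a$. It is open and normal. After passing to a subsequence we may assume that, for each $a$, the groups $R_sU_a$ and $J_{i,s}U_a$ do not depend on $s$ when $s$ is large. By compactness there are closed subgroups $R\trianglelefteq\Phi$ and $J_i\supseteq R$ such that these stable values are $RU_a$ and $J_iU_a$.

Put $P=\Phi/R$ and $H_i=J_i/R$. Each $\Phi/RU_a$ is a quotient of some $G_s$. So $P$ has rank at most $r$, and the union of the conjugates of the $H_i$ is dense in $P$. This union is compact, hence equal to $P$. Finally, for $s\ge a$ the group $J_{i,s}$ lies in a subgroup of index $p^a$, which contains $U_a$. Thus $|P:H_i|\ge p^a$ for all $a$.
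\end{proof}

\begin{lemma}
\label{reduction}
Suppose that $(L,\Gamma)$ has an $m$-cover and that every ideal of $L$ has a finite $\Gamma$-orbit. Then there are a simple quotient $S$ of $L$ and an open subgroup of $\Gamma$ acting on $S$, with image $\Gamma_0$, such that $(S,\Gamma_0)$ has an $m$-cover.
\end{lemma}

We prove this in the appendix.

\begin{lemma}
\label{cartan}
Let $S$ be semisimple and let $\{\h_i\}$ be an $m$-cover of $(S,\Gamma)$. Then every Cartan subalgebra $\gt$ of $S$ is contained in some $\gamma\h_i$.
\end{lemma}

\begin{proof}
Let $A=\Aut(\bar S)$, and consider the morphisms $A\times\bar\h_i\to\bar S$ given by $(\alpha,X)\mapsto\alpha X$. The image of the differential at $(\alpha,X)$ is $\alpha([\bar S,X]+\bar\h_i)$. If $X\in\bar\h_i$ is regular semisimple, with centraliser $\mathfrak z$, then
\[
\bar S=\mathfrak z\oplus[\bar S,X],\qquad \bar\h_i=(\bar\h_i\cap\mathfrak z)\oplus[\bar\h_i,X].
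\]
So the differential at such a point is surjective exactly when $\mathfrak z\subseteq\bar\h_i$.

In characteristic zero the critical values of a morphism of smooth varieties are not Zariski dense. Hence the closure $Z$ of the critical values of our morphisms is a proper $A$-invariant subvariety of $\bar S$. Since $A\bar\gt$ is dense, $Z$ does not contain $\bar\gt$, and there is a regular element $Y\in\gt\setminus Z$. Write $Y=\gamma X$ with $X\in\h_i$. The point $(\gamma,X)$ is not critical, so $\gamma^{-1}\gt\subseteq\h_i$.
\end{proof}

\begin{lemma}
\label{symmetric}
Let $S$ be semisimple, let $\gt$ be the Lie algebra of a $\Q_p$-anisotropic maximal torus of its adjoint group, and let $\gk\supseteq\gt$ be a subalgebra. Then $\bar\gk$ is the sum of $\bar\gt$ and the root spaces of a closed, Galois-stable set of roots $\Psi$ with $\Psi=-\Psi$. In particular, there are finitely many such $\gk$, and the Killing form of $S$ is non-degenerate on each of them.
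\end{lemma}

\begin{proof}
Only the equality $\Psi=-\Psi$ needs proof. The sum $\rho$ of the roots in $\Psi$ is a Galois-invariant character of an anisotropic torus, so $\rho=0$. Suppose that $\alpha\in\Psi$ and $-\alpha\notin\Psi$. If $\beta\in\Psi$ and $(\beta,\alpha)<0$, then the reflection $s_\alpha\beta$ is reached from $\beta$ by adding $\alpha$ repeatedly along a root string. So $s_\alpha\beta\in\Psi$, and $s_\alpha\beta\ne\alpha$. The negative terms of $(\rho,\alpha)=\sum_{\beta\in\Psi}(\beta,\alpha)$ therefore cancel against positive terms other than $(\alpha,\alpha)$. This gives $(\rho,\alpha)>0$, a contradiction.
\end{proof}

We need two results on algebraic groups over a finite extension $K$ of $\Q_p$. Every semisimple $K$-group has a $K$-anisotropic maximal torus \cite[Theorem 6.21]{PR}. By Kneser's theorem, every absolutely simple, simply connected, $K$-anisotropic group is $\mathrm{SL}_1(D)$ for a central division algebra $D$ over $K$ \cite[Theorem 6.5]{PR}. The Lie algebra $\gsl_1(D)$ of this group consists of the elements of $D$ of reduced trace zero.

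\begin{theorem}
\label{criterion}
Suppose that a compact $p$-adic analytic group $P$ has a normal covering by $m$ closed subgroups of infinite index. Then its Lie algebra has a quotient $S\cong\gsl_1(D)$, where $D$ is a central division algebra of degree at least two over a finite extension of $\Q_p$. Moreover, $(S,\Gamma)$ has an $m$-cover, where $\Gamma$ is the image of an open subgroup of $P$.
\end{theorem}

\begin{proof}
Let $L$ be the Lie algebra of $P$. The Lie algebras of the covering subgroups are proper subalgebras of $L$. If $X\in L$ is small and $\exp X$ lies in a closed subgroup, then so does $\exp(tX)$ for all $t\in\Z_p$, and $X$ lies in the Lie algebra of that subgroup. So we obtain an $m$-cover of $(L,\operatorname{Ad}P)$. Every ideal of $L$ is stabilised by an open subgroup of $P$. By Lemma~\ref{reduction} we get a simple quotient $S$ and an $m$-cover $\{\h_i\}$ of $(S,\Gamma)$, with $\Gamma$ as in the statement.

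Let $\G$ be the adjoint group of $S$. It is $\Q_p$-simple, so it is the restriction of scalars of an absolutely simple group over a finite extension of $\Q_p$. By Kneser's theorem it suffices to show that $\G$ is anisotropic.

Let $\gt$ be the Lie algebra of an anisotropic maximal torus, and let $\mathcal K$ be the set of proper subalgebras containing $\gt$. By Lemma~\ref{symmetric} this set is finite, and for each $\gk\in\mathcal K$ there is an orthogonal projection $e_\gk\in\operatorname{End}(S)$ onto $\gk$ with respect to the Killing form. Let $x\in\G(\Q_p)$. By Lemma~\ref{cartan} we have $x\gt\subseteq\gamma\h_i$ for some $\gamma$ and $i$. Then $\gk=x^{-1}\gamma\h_i$ belongs to $\mathcal K$, the Killing form is non-degenerate on $\h_i$, and
\[
xe_\gk x^{-1}=\gamma e_{\h_i}\gamma^{-1}.
\]
Since $\Gamma$ is compact, there is a compact set $B\subseteq\operatorname{End}(S)$ with the following property:
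\begin{equation}
\label{bounded}
\text{for every } x\in\G(\Q_p) \text{ there is } \gk\in\mathcal K \text{ with } xe_\gk x^{-1}\in B.
\end{equation}

Suppose that $\G$ has a non-trivial cocharacter $\lambda$ over $\Q_p$. Fix $\gk\in\mathcal K$ and consider the span of the $\G$-conjugates of $e_\gk$. The group $\G$ acts non-trivially on this span, because $\gk$ is not an ideal. As $\G$ is $\Q_p$-simple, $\lambda$ has a non-zero weight on it. The weights sum to zero, so one of them is negative. Consequently, the elements $y\in\G$ for which $ye_\gk y^{-1}$ has a non-zero component of negative weight form a non-empty Zariski open set.

Since $\G$ is connected and $\G(\Q_p)$ is Zariski dense, some $y\in\G(\Q_p)$ lies in all these finitely many open sets. For $x=\lambda(p^s)y$ the norm of $xe_\gk x^{-1}$ then tends to infinity with $s$, for every $\gk\in\mathcal K$. This contradicts (\ref{bounded}).
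\end{proof}

\section{The value of $g(2)$}

In this section $K$ is a finite extension of $\Q_2$, the algebra $D$ has degree $n\ge2$ over $K$, and $S=\gsl_1(D)$. We keep the notation of (D1)--(D4). All subfields of $D$ are understood to contain $K$, and their degree and ramification are taken over $K$.

Every automorphism of $S$ is semilinear over $K$, and it extends to an automorphism of the ring $D$ or to the negative of an anti-automorphism; if $n=2$, it always extends to an automorphism \cite[Chapter X]{Ja}. Automorphisms of $K$ preserve the invariant of a Brauer class, so $D$ has no anti-automorphism when $n>2$. We may therefore regard a compact group $\Gamma\le\Aut(S)$ as a group of ring automorphisms of $D$. It preserves $K$ and the valuation. In particular it preserves the degree, the ramification index and the different exponent of a subfield.

\begin{lemma}
\label{fields}
If $(S,\Gamma)$ has an $m$-cover, then there are at most $m$ subfields $E_i\ne K$ of $D$ such that every maximal subfield of $D$ contains some $\gamma E_i$.
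\end{lemma}

\begin{proof}
Let $F$ be a maximal subfield. Then $F\cap S$ is the Lie algebra of an anisotropic maximal torus. Its roots are indexed by the ordered pairs of distinct $\Q_2$-embeddings of $F$ into $\overline{\Q}_2$ that agree on $K$. Let $\h\supseteq F\cap S$ be a proper subalgebra. By Lemma~\ref{symmetric}, its roots define a Galois-invariant equivalence relation on the embeddings. By Galois theory, this is the relation of agreeing on an intermediate field $E$. Hence $\h=C_D(E)\cap S$ with $K\subsetneq E\subseteq F$. Since $C_D(E)=K\oplus\h$, the field $E$ is the centraliser of $\h$ in $D$.

Now let $E_i$ be the centraliser of $\h_i$, for those members of the cover that contain some $F\cap S$, and apply Lemma~\ref{cartan}.
\end{proof}

\begin{theorem}
\label{count}
Let $\Gamma$ be a pro-2 group and suppose that $(S,\Gamma)$ has an $m$-cover. Then $m\ge8$. If $n=2$, then $m\ge12$.
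\end{theorem}

\begin{proof}
Let the fields $E_i$ be as in Lemma~\ref{fields}. Put $q^n=2^\nu$, so that $n$ divides $\nu$, and let $\nu_2$ be the largest power of two dividing $\nu$. The space $V=\gp/\gp^2$ is one-dimensional over $\F_{2^\nu}$, and $\Gamma$ acts on it semilinearly. Being a pro-2 group, $\Gamma$ fixes a non-zero vector. Taking that vector as a basis, we see that $\Gamma$ acts on $V\cong\F_{2^\nu}$ through a group of field automorphisms of order at most $\nu_2$.

For a totally ramified subfield $E$ of degree $d$, let $V(E)$ be the image of $C_D(E)\cap\gp$ in $V$. By (D4) and (D1), the residue field of $C_D(E)$ has order $q^{n/d}$. The space $V(E)$ has dimension at most one over this field, so
\begin{equation}
\label{size}
|V(E)|\le 2^{\nu/d}.
\end{equation}
If $x\in\gp\setminus\gp^2$, then $K(x)$ is a totally ramified maximal subfield, and the class of $x$ lies in $V(E)$ for every subfield $E$ of $K(x)$.

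\medskip
{\em Case 1: $n=2$.} Every ramified quadratic subfield $F$ is an image of some $E_i$. Let $k=[K:\Q_2]$. Since $|K^\times/K^{\times2}|=2^{k+2}$, the field $K$ has $2^{k+2}-2$ ramified quadratic extensions, and they all embed in $D$. Under $\Aut(K)$ they fall into at least $(2^{k+2}-2)/k\ge6$ orbits.

The space $V(F)$ is one of the $q+1$ lines of $V$ over $\F_q$. By (\ref{norm}), conjugation by elements of $\mu$ multiplies $V(F)$ by arbitrary elements of norm one. These act transitively on the lines, because $q+1$ and $q-1$ are coprime. So every isomorphism type of $F$ occurs together with every line. The number of lines is odd and greater than one, so $\Gamma$ has at least two orbits on them. Thus the fields $F$ fall into at least $6\cdot2$ orbits of $\Gamma$, and $m\ge12$.

\medskip
{\em Case 2: $n\ge3$.} The maximal subfield $K(\mu)$ shows that one of the $E_i$ is unramified. We shall find seven others that are totally ramified.

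We first show that every non-zero class in $V$ contains an element $x$ such that $K(x)$ has no quadratic subfield. Let the class be that of $\omega\Pi$, with $\omega\in\mu$. The polynomial
\[
t^n+\varpi t-\Nm(\omega)\varpi
\]
is Eisenstein, so by (D3) it has a root $x\in\gp\setminus\gp^2$. If $x\equiv\omega'\Pi$ modulo $\gp^2$, then comparing $n$th powers by (\ref{norm}) gives $\Nm(\omega')=\Nm(\omega)$. By Hilbert's Theorem~90 for finite fields and (\ref{norm}), we may conjugate $x$ so that $\omega'=\omega$.

For odd $n$ there is nothing more to prove. Let $n$ be even, put $F=K(x)$, and write $\delta$ for the exponent of the different. Then $\delta(F/K)$ is the $F$-valuation of $nx^{n-1}+\varpi$, which equals $n$. A quadratic subfield $E$ of $F$ would be wildly ramified, so that $\delta(E/K)\ge2$. The standard properties of the different \cite[Chapter III]{Se} would then give
\[
\delta(F/K)=\delta(F/E)+\frac n2\,\delta(E/K)\ge\Bigl(\frac n2-1\Bigr)+n>n,
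\]
which is impossible.

It follows that $V\setminus\{0\}$ is covered by the $\Gamma$-images of the spaces $V(E_i)$, where $E_i$ runs over the totally ramified members of our list that have degree at least three. Let $d$ be the least divisor of $\nu$ with $d\ge3$. By (\ref{size}), the number of these members is at least $Q/\nu_2$, where
\[
Q=\frac{2^\nu-1}{2^{\nu/d}-1}.
\]
For $\nu\ge9$ we have $Q>2^{2\nu/3}>6\nu$. For smaller $\nu\ne4$ the values are as follows.
\begin{center}
\begin{tabular}{|c|ccccc|}
\hline
$\nu$ & 3 & 5 & 6 & 7 & 8\\
\hline
$Q$ & 7 & 31 & 21 & 127 & 85\\
$6\nu_2$ & 6 & 6 & 12 & 6 & 48\\
\hline
\end{tabular}
\end{center}
Thus $Q/\nu_2>6$, and $m\ge8$, unless $\nu=4$.

Suppose that $\nu=4$, so $n=4$ and $q=2$. Each field $K(x)$ constructed above has no intermediate subfield, so it is itself an image of some $E_i$. It has different exponent 4, and $V(K(x))$ has just one non-zero element. The Galois group of $\F_{16}$ has five orbits on $\F_{16}^\times$. Hence at least five of the $E_i$ are quartic with different exponent 4.

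Now consider the fields $K(\omega\Pi)$ with $\omega\in\mu$. They are generated by roots of $t^4-\varpi$, so their different exponent exceeds 4, and they contain no image of the five fields just found. The elements $\omega\Pi$ represent all 15 non-zero classes of $V$. By (\ref{size}), the images of a single $V(E_i)$ contain at most $4\cdot3=12$ of these classes. So at least two more of the $E_i$ are totally ramified, and $m\ge1+5+2=8$.
\end{proof}

\begin{theorem}
\label{main}
We have $g(2)=8$. In particular, for every $r$ there is an $a$ such that every permutation 2-group of rank at most $r$ with at most seven orbits, all of size at least $2^a$, contains a derangement.
\end{theorem}

\begin{proof}
Corollary~\ref{uppercor} gives $g(2)\le8$. Put $m=g(2)$. Proposition~\ref{limit} and Theorem~\ref{criterion} provide an $m$-cover of some $(\gsl_1(D),\Gamma)$ in which $\Gamma$ is a pro-2 group. By Theorem~\ref{count} we have $m\ge8$.
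\end{proof}

\section{Games with a small number of classes}

We say that positive integers $n_1,\ldots,n_m$ are {\em realisable} if some constant-sum game has a group of symmetries whose orbits have exactly these sizes. Isbell's original question is the case $m=1$.

\begin{theorem}
\begin{enumerate}
\item[(a)] Any eight positive integers are realisable, by a majority game with tie-breaking.
\item[(b)] No list of at most three powers of two, each at least 4, is realisable.
\item[(c)] For every $r$ there is an $a$ with the following property. If a group of symmetries realises a list of at most seven powers of two, each at least $2^a$, then its Sylow 2-subgroups have rank greater than $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
To prove (a), write $n_i=2^{a_i}b_i$ with $b_i$ odd. By Theorem~\ref{upper} there is a 2-group $G$ without derangements whose orbits $\Omega_i$ have sizes $2^{a_i}$. The group $G\times C_{b_1}\times\cdots\times C_{b_8}$ acts on the disjoint union of the sets $\Omega_i\times C_{b_i}$, and these sets are its orbits. Its elements of 2-power order lie in $G$, so they have fixed points. Proposition~\ref{isbell} now gives the game.

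A Sylow 2-subgroup is transitive on every orbit whose size is a power of two. By Proposition~\ref{isbell} it contains no derangement. Hence (b) follows from Theorem~\ref{lower}, and (c) from Theorem~\ref{main}.
\end{proof}

\begin{corollary}
For every $n$ there is a constant-sum game with $n$ players and a group of its symmetries with at most eight orbits, all of the same size.
\end{corollary}

\begin{proof}
If 8 divides $n$, use part (a). Otherwise $n=cb$ with $c\le4$ and $b$ odd. Apply Proposition~\ref{isbell} to a cyclic group of order $b$ with $c$ regular orbits.
\end{proof}

\section{Conclusion and further research}

We have shown that Cameron's conjecture fails at the prime two for groups with eight orbits, and that eight is optimal among groups of bounded rank. For odd $p$ the question has a positive answer exactly when the number of orbits is at most $p+1$. What remains of the problem is the case of 2-groups of unbounded rank with four to seven orbits; we do not know whether $f(2)=8$. Isbell's conjecture also remains open. In our examples seven orbits come from ramified fields and one from an unramified field, and no automorphism of the algebra interchanges the two kinds.

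\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{reduction}]
The hypothesis on ideals passes to quotients by $\Gamma$-invariant ideals. By induction on the dimension we may therefore assume that no quotient of $L$ by a non-zero $\Gamma$-invariant ideal has an $m$-cover.

Let $\{\h_i\}$ be an $m$-cover and let $I$ be a minimal non-zero $\Gamma$-invariant ideal. Call an index $i$ {\em large} if $\h_i+I=L$. For such an index $\h_i\cap I\ne I$. We claim that the $\Gamma$-images of the subalgebras $\h_i\cap I$, with $i$ large, cover $I$.

Since $L/I$ has no $m$-cover, there is an $X\in L$ that lies in no $\gamma\h_i+I$ with $i$ not large. The same is then true of $tX+Y$ for all $Y\in I$ and all non-zero $t\in\Q_p$. Hence $tX+Y$ lies in the union of the $\gamma\h_i$ with $i$ large. This union is closed, because $\Gamma$ is compact. Letting $t$ tend to zero proves the claim.

If $I$ were abelian, then $\h_i\cap I$ would be an ideal of $L$ for each large $i$, and so would have finitely many images. The vector space $I$ would be a finite union of proper subspaces, which is impossible. The radical of $I$ and the derived algebra $[I,I]$ are $\Gamma$-invariant ideals of $L$, so minimality now shows that $I$ is semisimple. Therefore $L=I\oplus C$, where $C$ is the centraliser of $I$. By the claim $L/C\cong I$ has an $m$-cover, so $C=0$.

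Write $L=S_1\oplus\cdots\oplus S_k$ with each $S_j$ simple. If $k=1$ we are done, so let $k\ge2$. Enlarge each $\h_i$ to a maximal subalgebra. There are two kinds of these. If $\h_i$ has a proper projection $\mathfrak m$ to some $S_j$, then by maximality
\[
\h_i=\mathfrak m\oplus\bigoplus_{l\ne j}S_l ,
\]
and we call $\mathfrak m$ its proper component. Otherwise all projections of $\h_i$ are surjective. Then $\h_i$ is semisimple, and each projection is an isomorphism on one simple ideal of $\h_i$ and vanishes on the others. Since $\h_i\ne L$, two projections correspond to the same simple ideal. So there are $j\ne l$ and an isomorphism $\theta\colon S_j\to S_l$ such that $X_l=\theta X_j$ for all $(X_1,\ldots,X_k)\in\h_i$.

Fix a norm on $L$. By compactness of $\Gamma$ there is a constant $c$ such that every element of a $\Gamma$-image of a subalgebra of the second kind has two coordinates $j\ne l$ with
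\begin{equation}
\label{ratio}
|X_j|\le c|X_l|\qquad\text{and}\qquad |X_l|\le c|X_j|.
\end{equation}
Let $\Gamma_j$ be the stabiliser of $S_j$, an open subgroup of $\Gamma$. For each $\h_i$ of the first kind, the proper components of its $\Gamma$-images that lie in $S_j$ form at most one $\Gamma_j$-orbit.

Suppose that no $S_j$ has an $m$-cover with respect to $\Gamma_j$. Then for each $j$ we can choose a non-zero $X_j\in S_j$ outside all these proper components. After multiplying the $X_j$ by suitable powers of $p$, we may assume that (\ref{ratio}) fails for every pair $j\ne l$. The element $(X_1,\ldots,X_k)$ then lies in no $\gamma\h_i$, a contradiction. So some $S_j$ has the required cover.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCEL} Barnea, Y., Camina, R., Ershov, M., and Lewis, M.L. (2022) On groups that can be covered by conjugates of finitely many cyclic or procyclic subgroups. arXiv:2210.15746.

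\bibitem{Ca} Cameron, P.J. Problems on permutation groups, Problem 1. \url{https://webspace.maths.qmul.ac.uk/p.j.cameron/pgprob.html}

\bibitem{CFK} Cameron, P.J., Frankl, P., and Kantor, W.M. (1989) Intersecting families of finite sets and fixed-point-free 2-elements. {\it European Journal of Combinatorics} {\bf 10}, 149--160.

\bibitem{CS} Crestani, E., and Spiga, P. (2010) Fixed-point-free elements in $p$-groups. {\it Israel Journal of Mathematics} {\bf 180}, 413--424.

\bibitem{DDMS} Dixon, J.D., du Sautoy, M.P.F., Mann, A., and Segal, D. (1999) Analytic Pro-$p$ Groups, Second Edition. Cambridge University Press.

\bibitem{Ha} Harper, S. (2026) Permutation groups, derangements and connections. arXiv:2611.21894.

\bibitem{I57} Isbell, J.R. (1957) Homogeneous games. {\it The Mathematics Student} {\bf 25}, 123--128.

\bibitem{I60} Isbell, J.R. (1960) Homogeneous games II. {\it Proceedings of the American Mathematical Society} {\bf 11}, 159--161.

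\bibitem{Ja} Jacobson, N. (1962) Lie Algebras. Interscience.

\bibitem{PR} Platonov, V., and Rapinchuk, A. (1994) Algebraic Groups and Number Theory. Academic Press.

\bibitem{Re} Reiner, I. (1975) Maximal Orders. Academic Press.

\bibitem{Se} Serre, J.-P. (1979) Local Fields. Springer.

\bibitem{Sp} Spiga, P. (2013) Permutation 3-groups with no fixed-point-free elements. {\it Algebra Colloquium} {\bf 20}, 383--394.

\bibitem{TZ} Taylor, A.D., and Zwicker, W.S. (1999) Simple Games. Princeton University Press.

\bibitem{vNM} von Neumann, J., and Morgenstern, O. (1944) Theory of Games and Economic Behavior. Princeton University Press.

\end{thebibliography}
\end{document}
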